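\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Baxterization of the $q$-deformed top and of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evolution of the $q$-deformed top is a Dehn twist, and the twists along two curves meeting once obey the braid relation. We prove that for general linear, orthogonal and symplectic quantum groups this relation is a limit of a Yang--Baxter equation with spectral parameter, valid in the skein algebra of any oriented surface. For generic $q$ the solution is a product of quantum dilogarithms of the spectral variables. We classify all Baxterizations of the Dehn twist for simple quantum groups: nontrivial ones exist exactly in the orthogonal and symplectic cases. At roots of unity we obtain Yang--Baxter operators on the Witten--Reshetikhin--Turaev spaces of all genera. For $U(n)$ at odd level their rapidities may lie on a curve of higher genus, which gives a non-abelian form of the chiral Potts star-triangle relation. As an application we construct a non-abelian Faddeev--Volkov chain and a commuting family of its conservation laws.
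\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heisenberg double of a quantum group is generated by two quantum matrices, a coordinate $T$ and a momentum $L$. Alekseev and Faddeev \cite{AF1,AF2} proposed it as a toy model of conformal field theory and equipped it with the discrete time evolution $T\mapsto LT$, the $q$-deformed top. Isaev and Pyatov \cite{IP} adjoined the eigenvalues of $L$ to the algebra and expressed the evolution operator as a theta function of these spectral variables. They also observed that the same evolution is generated by the ribbon element. In geometric language it is the Dehn twist of an annulus.

For the abelian group much more is known. Faddeev and Volkov \cite{FV1,FV2,FV3} placed theta functions on the bonds of a chain, where they obey the braid relations, and included them in a family satisfying the Yang--Baxter equation
\begin{equation}\label{YBE}
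\Theta_1(u)\,\Theta_2(uv)\,\Theta_1(v)=\Theta_2(v)\,\Theta_1(uv)\,\Theta_2(u).
\end{equation}
This step turns the toy model into an integrable lattice field theory. At roots of unity it gives the Fateev--Zamolodchikov model \cite{FZ}, which in turn deforms to the chiral Potts model \cite{BPA}.

Our purpose is to take this step for non-abelian groups. In the terminology of Jones \cite{Jo}, we Baxterize the quantum representations of mapping class groups. Recall that a Dehn twist acts by the ribbon twist $\theta_X$ on states in which its curve has colour $X$. We fix an object $V$ and replace $\theta_X$ by a function $r(u;X)$ such that $r(0;X)=\theta_X$ and
\begin{equation}\label{rec}
r(u;Y)\,(\theta_X+u\,\theta_Y)=r(u;X)\,(u\,\theta_X+\theta_Y)
\qquad\text{whenever } Y\subset V\otimes X .
\end{equation}
This condition involves only the twists and the fusion rules. We show that it implies \eqref{YBE} for any two curves meeting once, on a surface of any genus with arbitrarily coloured punctures.

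\smallskip
The plan is as follows. Section \ref{sec2} describes the Heisenberg double in the language of skein theory. This language covers generic $q$ and the truncated theories at roots of unity at once.

In section \ref{sec3} we join Heisenberg doubles into a chain and introduce its Lax operators. We prove the Yang--Baxter equation, first up to a factor and for general rapidities (theorem \ref{th-general}), and then exactly in the form \eqref{YBE} (theorem \ref{th-main}). This is our first main result.

Section \ref{sec4} contains the solutions. For $\mathfrak{gl}(n)$, $\mathfrak{so}(N)$ and $\mathfrak{sp}(2n)$ at generic $q$ they are given in theorem \ref{th-generic}. Our second main result is a converse. A nontrivial Baxterization forces a HOMFLYPT or Kauffman skein relation (proposition \ref{prop-skein}), and for a simple Lie algebra there are no Baxterizations other than ours (theorem \ref{th-class}). We then treat the orthogonal and symplectic Chern--Simons theories at all levels and the $U(n)$ theories at odd levels (theorem \ref{th-roots}). For the latter we find solutions with rapidities on the chiral Potts curve (theorem \ref{th-Potts}).

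In section \ref{sec5} these operators are used to define a discrete time evolution of the chain and to construct its conservation laws.

\smallskip
Several ingredients are taken from earlier work. Replacing the Yang--Baxter equation by a linear equation is Jimbo's idea \cite{Ji}. The recursion \eqref{rec} has the shape of those found for the braiding of two objects in \cite{ZGB,Fe}. Our Lax operator is a matrix version of that of Bazhanov and Stroganov \cite{BaS}. Such operators over an arbitrary associative algebra appear in the work of Bobenko and Suris \cite{BoS}, who asked how their consistency property is related to the Faddeev--Volkov equation \eqref{YBE}. The refactorization argument in theorem \ref{th-general} is the usual one for Yang--Baxter maps, see \cite{SV}.

The closest non-abelian result is the pentagon relation in the HOMFLYPT skein algebra. It was proposed in \cite{HSZ,SS} and proved by Hu \cite{Hu} and independently by Nakamura. Lemma \ref{lem-transp} below is an analogue of the sliding lemma used in \cite{Hu}. We expect that the generic $\mathfrak{gl}(n)$ case of our identity also follows from that pentagon, as it does in the abelian theory. Some other special cases are close to known formulas. For $\mathfrak{sl}(2)$ the skein algebra of the punctured torus is $U'_q(\mathfrak{so}_3)$ \cite{BP}, which also acts on triple products of spinor representations \cite{We}. Rains' braid relation \cite{Ra} is a multivariate integral identity of a similar form. We have not found in the literature the general theorem, the orthogonal and symplectic skein identities, the classification, or the non-abelian chiral Potts relation.

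\smallskip
Three questions remain open. For generic $q$ our identities hold as power series in $u$ and $v$, and we do not construct their unitary form for the modular double. We do not know whether the skein relation of proposition \ref{prop-skein} is sufficient in every nondegenerate ribbon category. Finally, we do not compute the spectrum or the continuum limit of the chains of section \ref{sec5}.

\section{Ribbon categories and skein algebras}\label{sec2}

This section fixes notation and collects the facts about the annulus which are needed later. For ribbon and modular categories we refer to \cite{Tu,BK}.

\subsection{Ribbon categories}
Let $\CC$ be a semisimple ribbon category over $\mathbb C$, with finite dimensional morphism spaces and a simple unit $\one$. The set $\Irr$ of its simple objects may be infinite. We write $R_{X,Y}$ for the braiding and $\theta_X$ for the twist. For simple $X$ and $Y$, the double braiding $R_{Y,X}R_{X,Y}$ equals $\theta_Z/\theta_X\theta_Y$ on a simple summand $Z\subset X\otimes Y$. Two objects \emph{centralize} each other if their double braiding is the identity.

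Let $K$ be the complexified Grothendieck ring, with the linear involution $*$ given by duality. A loop coloured by $\xi\in K$ around a strand of colour $X\in\Irr$ acts by a scalar $s_X(\xi)$, and $s_X$ is a character of $K$. We call $\CC$ \emph{nondegenerate} if these characters are pairwise distinct. Modular categories are nondegenerate. For them the $s_X$ identify $K$ with the algebra of all functions on $\Irr$.

\begin{example}\label{ex-generic}
Let $\mathfrak g$ be a simple Lie algebra or $\mathfrak{gl}(n)$. Let $q$ be a nonzero number which is not a root of unity, and fix $\log q$. Denote by $\CC_q(\mathfrak g)$ the category of finite dimensional type 1 modules over $U_q(\mathfrak g)$. As in \cite{IP}, we choose the ribbon structure with
\[
\theta_\lambda=q^{-(\lambda,\lambda+2\rho)} .
\]
The ring $K$ consists of the Weyl invariant regular functions on the maximal torus. Up to the orientation of the loop, $s_\lambda$ is evaluation at $q^{-2(\lambda+\rho)}$. These points lie in different Weyl orbits, so $\CC_q(\mathfrak g)$ is nondegenerate. The top summand of $V_\lambda\otimes V_\nu$ shows that
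\begin{equation}\label{centr}
V_\lambda \text{ centralizes } V_\nu\quad\Longrightarrow\quad(\lambda,\nu)=0 .
\end{equation}
\end{example}

\subsection{Skein algebras}
The skein space of an oriented 3-manifold is spanned by the $\CC$-coloured ribbon graphs with prescribed endpoints on the boundary, modulo the relations which hold in balls. The skein space of a ball is a morphism space of $\CC$. We use the gluing theorem \cite{Wa,GJS} in its semisimple form.

\begin{prop}\label{prop-cut}
Let disjoint disks $D_1,\dots,D_g$, which miss the prescribed endpoints, cut a handlebody into a ball. The skein space of the handlebody is the direct sum, over $(X_1,\dots,X_g)\in\Irr^g$, of the skein spaces of this ball with additional endpoints $X_i$ and $X_i^*$ on the two copies of $D_i$.
\end{prop}

For an oriented surface $\Sigma$, graphs in $\Sigma\times[0,1]$ are composed by stacking. They are the morphisms of the \emph{skein category}, whose objects are finite sets of framed coloured points of $\Sigma$. Closed graphs form the \emph{skein algebra} $\Sk(\Sigma)$. Colouring an oriented simple closed curve $\gamma$, framed by the surface, gives a homomorphism $K\to\Sk(\Sigma)$, $\xi\mapsto\xi_\gamma$. Reversing $\gamma$ replaces $\xi$ by $\xi^*$.

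Fix a nonzero object $V$ and two points $P,P'\in\partial\Sigma$ coloured by $V$. We frame $P$ by the inward normal and $P'$ by the outward normal, and attach an outer collar to $\Sigma$ to make them interior points. An embedded arc $x$ from $P$ to $P'$, normal to the boundary at its ends, defines an invertible morphism $x\colon P\to P'$. In it the point moves along the arc and is framed by its velocity. An element of $\Sk(\Sigma)$ acts on $P$ and on $P'$ by adding a vertical strand, and we denote these endomorphisms by the same letter.

The Dehn twist $\tau_\gamma$ acts on all these morphisms. We adjoin the twists to the algebra by a crossed product, so that $\tau_\gamma f=\tau_\gamma(f)\,\tau_\gamma$.

\subsection{The annulus and the Heisenberg double}
Consider the annulus $1\le|w|\le2$ with $P=2$ and $P'=1$. Let $\tau$ be the twist along its core, let $x$ be the radial arc, and put
\[
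y=\tau(x),\qquad L=yx^{-1},\qquad M=x^{-1}y .
\]
We write $\xi$ for the core coloured by $\xi\in K$. The morphisms $L$ and $M$ carry $P'$ and $P$ once around their boundary circles. Hence they commute with $\tau$ and with $K$.

The pair $x,y$ is the diagrammatic form of the pair of quantum matrices $T,LT$ of the Heisenberg double, and $\tau$ is the evolution of the $q$-top. See \cite{Fa} for the passage between diagrams and quantum matrices. Our proofs use only the diagrams.

Passing a vertical strand of colour $X$ through the hole turns a morphism $f$ of the annulus into a morphism $\ev_X(f)$ of $\CC$. In particular, $L$ becomes a full rotation of the strands $V$ and $X$, followed by the opposite rotation of $X$ alone. We fix the handedness of Dehn twists, and the orientation of the core, by the following formulas. For simple $X$, on the isotypic component $Y\subset V\otimes X$,
\begin{equation}\label{ev}
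\ev_X(L)=\theta_Y/\theta_X,\qquad \ev_X(\xi x)=s_Y(\xi),\qquad \ev_X(x\xi)=s_X(\xi).
\end{equation}

\begin{lem}\label{lem-faith}
Let $\CC$ be nondegenerate. If $\ev_X(f)=0$ for all $X\in\Irr$, then $f=0$.
\end{lem}

\begin{proof}
Call such a morphism null. By additivity it is killed by $\ev_X$ for every object $X$. Cut the thickened annulus along a radial disk and write $f=\sum_W f_W$ as in proposition \ref{prop-cut}. Pass $X\otimes X'$ through the hole and close the strand $X'$ to a meridian. This gives
\[
\sum_W s_W(X')\,\ev_X(f_W)=0\qquad\text{for all } X,X' .
\]
Distinct characters are linearly independent, so every component of a null morphism is null.

The component $f_W$ consists of one coupon and one $W$-strand going around the hole. Surround it by a concentric annulus, in which a new point of colour $W$ travels once around in the opposite direction. The resulting morphism is null, since its evaluations factor through those of $f_W$. Therefore its component with colour $\one$ on the cutting disk is null. This component lies in a ball. Up to a nonzero factor, its value under $\ev_\one$ is the coupon of $f_W$, with the two $W$-legs drawn out to the top and to the bottom. So the coupon vanishes.
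\end{proof}

\begin{defin}
An \emph{evolution operator} is an element $\Theta=\tau\Phi$, where $\Phi$ is invertible in $K$ or in a ring of power series over $K$. Its \emph{symbol} is the function $r(X)=\theta_X\,s_X(\Phi)$ on $\Irr$.
\end{defin}

\begin{prop}\label{prop-exch}
Let $\CC$ be nondegenerate, and let $\alpha,\beta,\alpha',\beta'$ be scalars. Suppose that the symbol of $\Theta$ satisfies
\[
r(Y)(\alpha\theta_X+\beta\theta_Y)=r(X)(\alpha'\theta_X+\beta'\theta_Y)
\]
for all simple $X,Y$ with $Y\subset V\otimes X$. Then
\begin{align}
\Theta\,(\alpha x+\beta y)&=(\alpha'x+\beta'y)\,\Theta,\label{ex1}\\
\Theta\,(\beta'x^{-1}+\alpha'y^{-1})&=(\beta x^{-1}+\alpha y^{-1})\,\Theta .\label{ex2}
\end{align}
\end{prop}

\begin{proof}
Since $\tau^{-1}(x)=L^{-1}x$, relation \eqref{ex1} reads
\[
\Phi\,(\alpha+\beta L)x=(\alpha'L^{-1}+\beta')x\,\Phi .
\]
This follows from \eqref{ev} and lemma \ref{lem-faith}. Now use $Lx=xM$ and the fact that $\Theta$ commutes with $L$ and $M$ to rewrite \eqref{ex1} as
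\[
(\alpha+\beta L)\,\Theta x=x\,\Theta\,(\alpha'+\beta'M).
\]
Multiplying by $x^{-1}$ on both sides gives $x^{-1}(\alpha+\beta L)\Theta=\Theta x^{-1}(\alpha'+\beta'L)$. Multiplying this by $L^{-1}$ on the right gives \eqref{ex2}.
\end{proof}

\begin{rem}\label{rem-mod}
If $\CC$ is modular, every nowhere vanishing function on $\Irr$ is a symbol. Define $\vartheta\in K$ by $s_X(\vartheta)=\theta_X$. Then $\tau\vartheta^{-1}$ has symbol $1$, so it commutes with crossing arcs of all colours. This is the familiar fact that $\tau_\gamma$ is conjugation by $\vartheta_\gamma$. The elements $\vartheta_\gamma$ obey the braid relations, because $\tau_\gamma\tau_{\gamma'}(\gamma)=\gamma'$ for curves meeting once. We may therefore substitute $\vartheta_\gamma$ for $\tau_\gamma$ in all identities below.

After this substitution an evolution operator along $\gamma$ is an element of $\Sk(\Sigma)$. It acts on the finite dimensional Witten--Reshetikhin--Turaev space of $\Sigma$, where it multiplies the states of colour $X$ on $\gamma$ by $r(X)$.
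\end{rem}

\section{Yang--Baxter equation for evolution operators}\label{sec3}

\subsection{A chain of Heisenberg doubles}
Let $\Sigma_m$ be the double cover of a disk, branched at $m$ collinear points. Let $P,P'$ be the preimages of a boundary point lying off their line. The segment from this point to the $i$-th branch point lifts to an arc $x_i\colon P\to P'$. The segment between the branch points $i$ and $i+1$ lifts to a closed curve $\gamma_i$, and the half twist about this segment lifts to the Dehn twist $\tau_i=\tau_{\gamma_i}$. These twists give an action of the braid group, which we use to form the crossed product. Numbering the branch points in the appropriate direction, we have
\[
x_{i+1}=\tau_i(x_i).
\]
The curve $\gamma_i$ meets each of $x_i$ and $x_{i+1}$ once and misses the other arcs. A neighbourhood of $\gamma_i\cup x_i$ is a copy of the annulus of section \ref{sec2}, with $(x,y)=(x_i,x_{i+1})$. This identification orients $\gamma_i$. We write $\Theta_i$ for an evolution operator $\Theta$ placed in this copy.

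The surface $\Sigma_3$ is a torus with one hole. It is the regular neighbourhood of any two curves meeting once, so identities in $\Sigma_3$ carry over to all oriented surfaces. Cut $\Sigma_3\times[0,1]$ along two disks transverse to $\gamma_1$ and $\gamma_2$. They are isotopic to $x_1\times[0,1]$ and $x_3\times[0,1]$. Proposition \ref{prop-cut} gives
\begin{equation}\label{decomp}
\Sk(\Sigma_3)=\bigoplus_{X,Y\in\Irr}\Sk_{X,Y},\qquad
\Sk_{X,Y}\cong\operatorname{Hom}(X\otimes Y,Y\otimes X).
\end{equation}
The two products of $X_{\gamma_1}$ and $Y_{\gamma_2}$ lie in $\Sk_{X,Y}$ and correspond to $R_{X,Y}$ and $R_{Y,X}^{-1}$.

\begin{lem}\label{lem-transp}
Suppose that $Z\in\Sk(\Sigma_3)$ commutes with $x_1$ and $x_3$. If the component $Z_{X,Y}$ is nonzero, then $X$ and $Y$ centralize $V$.
\end{lem}

\begin{proof}
We have $x_1^{-1}Zx_1=Z$ in $\operatorname{End}(P)$. On the right the $V$-strand is vertical. On the left it runs along the other three sides of the rectangle $x_1\times[0,1]$. Choose the cutting disks disjoint from this rectangle, one of them parallel to it, and compare the $(X,Y)$-components.

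In the resulting ball the two $V$-strands pass on opposite sides of one $X$-leg of the coupon $Z_{X,Y}$. Bend the other three legs, so that the coupon becomes a morphism $z$ with target $X$. The equality becomes
\[
(R_{X,V}R_{V,X}-1)(\mathrm{id}_V\otimes z)=0 .
\]
A nonzero morphism to a simple object is a split epimorphism. Hence $X$ centralizes $V$. The same argument with $x_3$ applies to $Y$.
\end{proof}

\subsection{Lax operators}
In this subsection $\CC$ is nondegenerate and scalars are taken from $\mathbb C$ or from $\mathbb C[[u,v]]$. A \emph{rapidity} is a quadruple $p=(a,b,c,d)$ of nonzero scalars. Put $\bar p=(b,a,c,d)$ and $t_p=cd/ab$. For an arc $x$ define an endomorphism of $P\oplus P'$, depending on an auxiliary variable $t$:
\[
\LL(x;p)=\begin{pmatrix} d& t\,a\,x^{-1}\\ b\,x& c\end{pmatrix}.
\]
It satisfies
\begin{equation}\label{adj}
\begin{pmatrix} c& -t\,a\,x^{-1}\\ -b\,x& d\end{pmatrix}\LL(x;p)=cd-t\,ab .
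\end{equation}

For two rapidities $p$ and $p'=(a',b',c',d')$, we denote by $\Theta(p,p')$ any evolution operator whose symbol satisfies
\begin{equation}\label{recp}
r(Y)\,(bc'\theta_X+da'\theta_Y)=r(X)\,(cb'\theta_X+ad'\theta_Y)
\qquad\text{for } Y\subset V\otimes X .
\end{equation}
The existence of such operators is the subject of section \ref{sec4}.

\begin{lem}\label{lem-RLL}
In the annulus one has
\[
\Theta(p,p')\,\LL(y;\bar p')\,\LL(x;p)=\LL(y;\bar p)\,\LL(x;p')\,\Theta(p,p').
\]
\end{lem}

\begin{proof}
Multiplying the matrices gives
\[
\LL(y;\bar p')\LL(x;p)=
\begin{pmatrix} dd'+t\,bb'M^{-1}& t\,(ad'x^{-1}+cb'y^{-1})\\[1mm]
bc'x+da'y& cc'+t\,aa'L\end{pmatrix}.
\]
The diagonal entries are symmetric in $p,p'$ and commute with $\Theta(p,p')$. For the other two entries the claim is \eqref{ex1} and \eqref{ex2}.
\end{proof}

\begin{theor}\label{th-general}
Let $p,p',p''$ be rapidities with pairwise distinct $t_p,t_{p'},t_{p''}$, for which the evolution operators below exist. Then
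\begin{equation}\label{STR}
\Theta_1(p',p'')\,\Theta_2(\bar p,\bar p'')\,\Theta_1(p,p')=
\Theta_2(\bar p,\bar p')\,\Theta_1(p,p'')\,\Theta_2(\bar p',\bar p'')\cdot Z,
\end{equation}
where the components $Z_{X,Y}$ vanish unless $X$ and $Y$ centralize $V$. In particular, $Z$ is a scalar if $\one$ is the only simple object centralizing $V$.
\end{theor}

\begin{proof}
Define $Z$ by \eqref{STR}. The twists cancel by the braid relation, so $Z$ is an invertible element of $\Sk(\Sigma_3)$, or an invertible power series over it. By lemma \ref{lem-RLL}, both triple products in \eqref{STR} conjugate
\[
\LL(x_3;p'')\LL(x_2;\bar p')\LL(x_1;p)\qquad\text{into}\qquad
\LL(x_3;p)\LL(x_2;\bar p')\LL(x_1;p'') .
\]
Thus $Z$ commutes with the first of these matrices. With $\tilde x_i=Zx_iZ^{-1}$ we get
\begin{equation}\label{refact}
\LL(\tilde x_3;p'')\LL(\tilde x_2;\bar p')\LL(\tilde x_1;p)=
\LL(x_3;p'')\LL(x_2;\bar p')\LL(x_1;p).
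\end{equation}

All spaces involved are torsion free over the scalars, so we may divide by nonzero scalars. Put $t=t_p$. Then $\LL(x_1;p)$ annihilates the column $(c,\,-bx_1)^{\mathsf T}$. By \eqref{adj}, the first two factors on the left of \eqref{refact} have left inverses. Hence $\LL(\tilde x_1;p)$ annihilates the same column, and its second row gives $\tilde x_1=x_1$.

For general $t$ the factor $\LL(x_1;p)$ is invertible, so it can be cancelled from the polynomial identity \eqref{refact}. Repeating the argument gives $\tilde x_2=x_2$ and $\tilde x_3=x_3$. It remains to apply lemma \ref{lem-transp} to $Z$, or to each of its coefficients.
\end{proof}

\subsection{Baxterization of the Dehn twist}

\begin{defin}\label{def-bax}
A \emph{Baxterization of the Dehn twist} is a series $\Phi(u)\in1+uK[[u]]$ with $\Phi^*=\Phi$, such that $\Theta(u)=\tau\Phi(u)$ satisfies \eqref{YBE} in $\Sigma_3$. It is \emph{trivial} if $\Phi(u)$ is a scalar series.
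\end{defin}

The condition $\Phi^*=\Phi$ says that $\Theta(u)$, like the twist itself, does not depend on the orientation of the curve. Put $\gamma_\pm=\tau_1^{\pm1}(\gamma_2)$. As unoriented curves, $\tau_2\tau_1(\gamma_2)=\gamma_1$ and $\tau_1\tau_2(\gamma_1)=\gamma_2$. Moving all twists to the left, we see that \eqref{YBE} is equivalent to the following identity in $\Sk(\Sigma_3)[[u,v]]$:
\begin{equation}\label{hex}
\Phi(u)_{\gamma_2}\,\Phi(uv)_{\gamma_-}\,\Phi(v)_{\gamma_1}=
\Phi(v)_{\gamma_1}\,\Phi(uv)_{\gamma_+}\,\Phi(u)_{\gamma_2}.
\end{equation}

\begin{theor}\label{th-main}
Let $\CC$ be nondegenerate. Assume that the only simple objects centralizing $V$ are $\one$ and, possibly, one invertible object $J$ of order two which centralizes itself. Let $\Phi=\Phi^*\in1+uK[[u]]$, and suppose that the symbol of $\tau\Phi(u)$ satisfies \eqref{rec}. Then $\Phi$ is a Baxterization of the Dehn twist.
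\end{theor}

\begin{proof}
Apply theorem \ref{th-general} to
\[
p=(1,1,1,1),\qquad p'=(v,v,1,1),\qquad p''=(uv,uv,1,1).
\]
For the pairs $(p,p')$, $(p,p'')$ and $(p',p'')$, condition \eqref{recp} is \eqref{rec} with the parameters $v$, $uv$ and $u$. Let $H$ and $H'$ be the left and right sides of \eqref{hex}. We obtain $H=H'Z$. By \eqref{decomp}, the coefficients of $Z$ lie in the span of
\begin{equation}\label{span}
1,\quad J_{\gamma_1},\quad J_{\gamma_2},\quad J_{\gamma_1}J_{\gamma_2}=J_{\gamma_2}J_{\gamma_1}.
\end{equation}

Choose a reflection of $\Sigma_3$ which preserves the unoriented curves $\gamma_1$ and $\gamma_2$. It exchanges $\gamma_+$ and $\gamma_-$. Combined with the reflection of $[0,1]$, it preserves the orientation of $\Sigma_3\times[0,1]$ and so defines a linear anti-automorphism $\iota$ of $\Sk(\Sigma_3)$. Since $\Phi^*=\Phi$, the map $\iota$ exchanges $H$ and $H'$. It also fixes the elements \eqref{span}.

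Suppose $Z\ne1$. The lowest nonzero homogeneous part of $Z-1$ equals that of $H-H'=H'(Z-1)$. This part is then both fixed and negated by $\iota$, a contradiction.
\end{proof}

\section{Solutions}\label{sec4}

Put
\[
f_u(A)=\frac{u+A}{1+uA},\qquad\text{so that}\qquad f_0(A)=A,\quad f_u(A^{-1})=f_u(A)^{-1}.
\]
Then \eqref{rec} reads $r(u;Y)=f_u(\theta_Y/\theta_X)\,r(u;X)$. It is symmetric in $X,Y$ and holds trivially for $X=Y$.

For $\mathfrak{gl}(n)$, $\mathfrak{so}(N)$ and $\mathfrak{sp}(2n)$ we write weights in the usual basis $\varepsilon_j$, declared orthonormal, and put $\ell=\lambda+\rho$. We take for $V$ the vector representation. The summands of $V\otimes V_\lambda$ have highest weights among $\lambda$ and $\lambda\pm\varepsilon_j$. So it suffices to check \eqref{rec} when one coordinate $\ell_j$ is increased by $1$.

\subsection{Solution for generic $q$}
The spectral variables $\mu_j$ are the coordinates on the maximal torus. On $V_\lambda$ they take the values $\mu_j=q^{-2\ell_j}$. The functions $\sum_j(\mu_j^m+\mu_j^{-m})$ are Weyl invariant and invariant under inversion, so they are self-dual elements of $K$. Compare the power sum elements of skein theory \cite{MPS}.

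\begin{theor}\label{th-generic}
For $\mathfrak g=\mathfrak{gl}(n)$, $\mathfrak{so}(N)$ with $N\ge3$, or $\mathfrak{sp}(2n)$, the series
\begin{equation}\label{Phi}
\Phi^V(u)=\exp\Bigl(\sum_{m\ge1}\frac{(-1)^{m+1}u^m}{m\,(q^m-q^{-m})}\sum_j(\mu_j^m+\mu_j^{-m})\Bigr)
\end{equation}
is a Baxterization of the Dehn twist in $\CC_q(\mathfrak g)$.
\end{theor}

\begin{proof}
When $\ell_j$ increases by $1$, the twist is multiplied by $A=q^{-2\ell_j-1}$, and $\mu_j$ changes from $qA$ to $q^{-1}A$. Thus $\mu_j^m+\mu_j^{-m}$ changes by $-(q^m-q^{-m})(A^m-A^{-m})$. The value of $\Phi^V$ is therefore multiplied by $(1+uA^{-1})/(1+uA)$, and the symbol by $f_u(A)$. This is \eqref{rec}.

If $V_\nu$ centralizes $V$, it centralizes $V^*$ as well. By \eqref{centr} we get $\nu_1=0$, and for $\mathfrak{gl}(n)$ also $\nu_n=0$. Hence $\nu=0$, and theorem \ref{th-main} applies.
\end{proof}

\begin{rem}
For $|q|<1$ the series \eqref{Phi} is a product of quantum dilogarithms,
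\[
\Phi^V(u)=\prod_j\frac1{(-uq\mu_j;q^2)_\infty\,(-uq\mu_j^{-1};q^2)_\infty}.
\]
This can be compared with the spectral extension of the $GL_q(n)$ type Heisenberg double in \cite{IP}, with the scaling parameter of that paper set to $1$. There $T=\sum_jW^j$, where $LW^j=q\mu_jW^j$ and $W^j\mu_i=q^{2\delta_{ij}}\mu_iW^j$. By these relations the theta function $\Phi^V(1)^{-1}$ generates the evolution $T\mapsto LT$. The ratio $\Phi^V(u)/\Phi^V(1)$ generates $T\mapsto f_u(L)\,T$.
\end{rem}

\subsection{Classification}
We now show that the first nontrivial order of the Yang--Baxter equation is a skein relation. Multiplication by a scalar series does not affect \eqref{hex}. So we normalize a nontrivial Baxterization by requiring the coefficient of $\one$ to be $1$, and write
\[
\Phi(u)=1+u^m\chi+\dots,\qquad \chi=\sum_{X\ne\one}\chi_X\,X\neq0 .
\]

\begin{prop}\label{prop-skein}
Let $\Phi$ be a nontrivial Baxterization, normalized as above, and let $\chi_V\ne0$. Then
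\begin{equation}\label{skein}
\chi_V\,(R_{V,V}-R_{V,V}^{-1})=\pm(1-e).
\end{equation}
Here the sign depends only on orientation conventions, $e$ factors through $\one$, and $e=0$ unless $V\cong V^*$. Moreover, every $Y\not\cong V,V^*$ with $\chi_Y\neq0$ centralizes $V$.
\end{prop}

\begin{proof}
The coefficient of $u^m$ in \eqref{hex} is
\begin{equation}\label{lin}
(\chi_{\gamma_2}+v^m\chi_{\gamma_-})\,\Phi(v)_{\gamma_1}=
\Phi(v)_{\gamma_1}\,(\chi_{\gamma_2}+v^m\chi_{\gamma_+}).
\end{equation}
Its coefficient of $v^m$ is $[\chi_{\gamma_2},\chi_{\gamma_1}]=\chi_{\gamma_+}-\chi_{\gamma_-}$. We decompose this equality according to \eqref{decomp}.

The $(X,Y)$-component of the commutator is $\pm\chi_X\chi_Y(R_{X,Y}-R_{Y,X}^{-1})$. The curves $\gamma_\pm$ are the two smoothings of the crossing of $\gamma_1$ and $\gamma_2$. The oriented smoothing, coloured by $X$, is the identity morphism in $\Sk_{X,X}$. The other smoothing is the cup-cap morphism in $\Sk_{X,X^*}$. The components $(V,V)$ and $(V,Y)$ now give the two claims.
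\end{proof}

\begin{theor}\label{th-class}
Let $\mathfrak g$ be simple and let $q$ not be a root of unity. The Dehn twist in $\CC_q(\mathfrak g)$ has a nontrivial Baxterization if and only if $\mathfrak g$ is isomorphic to some $\mathfrak{so}(N)$ or $\mathfrak{sp}(2n)$.

Up to scalar factors, the nontrivial Baxterizations are exactly the series $\Phi^V(u^m)$ with $m\ge1$. Here $V$ is the vector representation for one of these isomorphisms, and $q$ in \eqref{Phi} refers to the corresponding normalization of the invariant form.
\end{theor}

\begin{proof}
The series $\Phi^V(u^m)$ are Baxterizations by theorem \ref{th-generic}. Conversely, let $\Phi$ be a normalized nontrivial Baxterization. By \eqref{centr}, two nontrivial simple objects never centralize each other. So $\chi$ is supported on a single pair $V=V_\lambda$, $V^*$.

We first determine $\lambda$. Let $\alpha$ be a simple root with $(\lambda,\alpha)>0$. If $2\lambda=\alpha$, then $\mathfrak g=\mathfrak{sp}(2)$ and $V$ is the vector representation. Otherwise $V_{2\lambda}$ and $V_{2\lambda-\alpha}$ are nontrivial summands of $V\otimes V$. On them $R_{V,V}^2$ has the distinct eigenvalues
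\[
q^{-2(\lambda,\lambda)}\qquad\text{and}\qquad q^{-2(\lambda,\lambda)+4(\lambda,\alpha)} .
\]
On nontrivial summands $e=0$, so by \eqref{skein} two distinct eigenvalues of $R_{V,V}$ have product $-1$. Hence $(\lambda,\lambda)=(\lambda,\alpha)$. The Cauchy--Schwarz inequality now shows that
\[
\langle\lambda,\alpha^\vee\rangle=2(\lambda,\lambda)/(\alpha,\alpha)\in\{1,2\}.
\]
The value $2$ forces $\lambda=\alpha$, which gives the vector representation of $\mathfrak{so}(3)$.

In the remaining case, scale the form so that long roots have squared length $2$. Then $(\lambda,\lambda)\le1$. Fundamental weights have squared length at least $1/2$ and positive scalar products, so $\lambda$ is a fundamental weight. The equality $(\lambda,\lambda)=(\alpha,\alpha)/2$ says that the corresponding diagonal entry of the inverse Cartan matrix is $1$. By the tables in \cite{Bou}, this happens exactly for the first node of $B_n$, $C_n$ and $D_n$, the middle node of $A_3$, both nodes of $B_2$, and the three end nodes of $D_4$. All these give vector representations of orthogonal or symplectic algebras. In particular $V\cong V^*$.

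It remains to prove uniqueness. The number $\chi_V$ is determined by restricting \eqref{skein} to $V_{2\lambda}$. After normalization, the leading term of $\Phi^V(u^m)$ is also a nonzero multiple of $u^mV$, so it equals $u^m\chi$. Both series thus satisfy \eqref{lin} with the same $\chi$. Their ratio $\xi(v)$, placed on $\gamma_1$, therefore commutes with $\chi_{\gamma_2}+v^m\chi_{\gamma_+}$.

Suppose $\xi$ is not a scalar series, and let $\eta\in K$ be its first non-scalar coefficient. Then $[\eta_{\gamma_1},V_{\gamma_2}]=0$. By \eqref{decomp}, every simple object occurring in $\eta$ centralizes $V$. So $\eta$ is a scalar, a contradiction.
\end{proof}

Thus there is no nontrivial Baxterization for the exceptional algebras, or for $\mathfrak{sl}(n)$ with $n=3$ or $n\ge5$. In these type $A$ cases the passage to $\mathfrak{gl}(n)$ is essential.

\subsection{Solution at roots of unity}
We consider three series of modular categories of level $k\ge1$:
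\[
\begin{array}{lll}
Sp(2n)_k, & &\kappa=2(k+n+1);\\
Spin(N)_k, & N\ge5, &\kappa=k+N-2;\\
U(n)_k, & k\text{ odd}, &\kappa=k+n .
\end{array}
\]
In each case $\theta_\lambda=\omega^{(\ell,\ell)-(\rho,\rho)}$ with $\omega=e^{\pi i/\kappa}$.

The first two series are the usual quantum group categories \cite{BK}. Their simple objects are the weights of the level $k$ alcove. The summands of $V\otimes V_\lambda$ are the $V_{\lambda\pm\varepsilon_j}$ which lie in the alcove and, for odd $N$, possibly $V_\lambda$.

The third series is the $U(n)$ Chern--Simons theory. It is the category of local modules over the simple current algebra of order $n$ generated by $(k\varepsilon_1,\kappa)$ in $SU(n)_k\boxtimes U(1)_{n\kappa}$. This current has twist $(-1)^{k+1}=1$, so the category is modular \cite{KO}. Its simple objects are the dominant $\mathfrak{gl}(n)$-weights with $\ell_1-\ell_n<\kappa$, modulo the action of the current,
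\[
(\ell_1,\dots,\ell_n)\mapsto(\ell_n+\kappa,\ell_1,\dots,\ell_{n-1}).
\]
Equivalently, they are the $n$-element subsets of
\[
\Lambda=\bigl(\mathbb Z+\tfrac{n+1}2\bigr)/\kappa\mathbb Z .
\]
Tensoring with $V$ moves one element $s$ to a vacant place $s+1$, and duality is $s\mapsto-s$. The $\kappa$ numbers $A=\omega^{2s+1}$, $s\in\Lambda$, are the solutions of $(-A)^\kappa=(-1)^k=-1$. Therefore
\begin{equation}\label{cyc}
\prod_{s\in\Lambda}(\alpha+\beta\,\omega^{2s+1})=\alpha^\kappa+\beta^\kappa .
\end{equation}

For all three series define rational functions $w_u(s)$, $s\in\frac12\mathbb Z$, by
\[
w_u(s+1)=f_u(\omega^{2s+1})\,w_u(s),\qquad w_u(0)=1,\qquad w_u(\tfrac12)=\omega^{1/4}.
\]

\begin{theor}\label{th-roots}
In each of these categories the evolution operators with symbol
\begin{equation}\label{rroot}
r(u;\lambda)=\prod_j\frac{w_u(\ell_j)}{w_u(\rho_j)}
\end{equation}
satisfy \eqref{YBE}, as an identity of rational functions in $u$ and $v$. It holds for any two curves meeting once, on the Witten--Reshetikhin--Turaev space of any surface with coloured points. The operator $\Theta(0)$ is the Dehn twist.
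\end{theor}

\begin{proof}
For $U(n)_k$ the function $w_u$ is well defined on $\Lambda$, by \eqref{cyc}. The recursion \eqref{rec} holds by construction. We have $w_0(s)=\omega^{s^2}$, so $r(0;\lambda)=\theta_\lambda$. The identity $f_u(A^{-1})=f_u(A)^{-1}$ gives $w_u(-s)=w_u(s)$, so $r$ is invariant under duality.

In $Sp(2n)_k$ and $U(n)_k$ the object $V$ generates the category. By modularity only $\one$ centralizes it. In $Spin(N)_k$ it generates the subcategory of tensor weights, which has index two. By M\"uger's dimension formula \cite{Mu}, the centralizer of this subcategory has dimension two. It consists of $\one$ and the simple current $J=V_{k\varepsilon_1}$. Since $k\varepsilon_1$ is a tensor weight, $J$ centralizes itself.

Theorem \ref{th-main} now gives \eqref{YBE} for the Taylor series at $u=v=0$, and hence for the rational functions. The statement about state spaces follows from remark \ref{rem-mod}.
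\end{proof}

\begin{example}
If $\lambda$ is a Young diagram, \eqref{rroot} is a product over its boxes:
\[
r(u;\lambda)=\prod_{(i,j)\in\lambda}\frac{u+\theta_V\,\omega^{2(j-i)}}{1+u\,\theta_V\,\omega^{2(j-i)}} .
\]
For real $u$ all these eigenvalues have modulus one. For $U(1)_k$ they are the Fateev--Zamolodchikov weights.
\end{example}

\subsection{Solution with rapidities on a curve of higher genus}
Let $\CC=U(n)_k$ with $k$ odd. For $\epsilon\neq0$, $\epsilon^4\ne1$, consider the curve $\Gamma_\epsilon\subset\mathbb P^3$ given by
\[
a^\kappa-b^\kappa=\epsilon\,(c^\kappa+d^\kappa),\qquad
c^\kappa-d^\kappa=\epsilon\,(a^\kappa+b^\kappa).
\]
It is smooth of genus $\kappa^3-2\kappa^2+1$. After a rescaling of the coordinates it is the chiral Potts curve of \cite{BPA}.

\begin{theor}\label{th-Potts}
For generic $p,p'\in\Gamma_\epsilon$ the recursion
\begin{equation}\label{Wrec}
\frac{W_{p,p'}(s+1)}{W_{p,p'}(s)}=\frac{cb'+ad'\,\omega^{2s+1}}{bc'+da'\,\omega^{2s+1}}
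\end{equation}
has a nowhere vanishing solution on $\Lambda$, and so does the recursion for $\bar p,\bar p'$. Let $\Theta(p,p')$ and $\Theta(\bar p,\bar p')$ be the evolution operators whose symbols at a subset $X\subset\Lambda$ are $\prod_{s\in X}W_{p,p'}(s)$ and $\prod_{s\in X}W_{\bar p,\bar p'}(s)$. Then for generic $p,p',p''\in\Gamma_\epsilon$ the star-triangle relation \eqref{STR} holds with a nonzero scalar $Z$.
\end{theor}

\begin{proof}
By \eqref{cyc}, the two recursions close up around $\Lambda$ if and only if
\begin{align*}
(bc')^\kappa-(cb')^\kappa&=(ad')^\kappa-(da')^\kappa,\\
(ac')^\kappa-(ca')^\kappa&=(bd')^\kappa-(db')^\kappa .
\end{align*}
On $\Gamma_\epsilon$ we can write
\[
(a^\kappa,b^\kappa,c^\kappa,d^\kappa)=(g+\epsilon h,\ g-\epsilon h,\ h+\epsilon g,\ h-\epsilon g).
\]
Then both sides of the first condition equal $(1+\epsilon^2)(gh'-hg')$, and both sides of the second equal $(1-\epsilon^2)(gh'-hg')$. For generic points no factor in \eqref{Wrec} vanishes.

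When an element $s\in X$ moves to $s+1$, the twist is multiplied by $\omega^{2s+1}$. Hence the symbols satisfy \eqref{recp}. The function $t_p$ is not constant on $\Gamma_\epsilon$, and only $\one$ centralizes $V$. So theorem \ref{th-general} applies.
\end{proof}

For $n=1$ this is the operator form of the star-triangle relation of \cite{BPA}. For $n>1$ the operators act on the non-abelian conformal blocks of any surface. The scalar $Z$ is the same for all surfaces and all colours of the punctures.

\section{Discrete time evolution of the chain}\label{sec5}

\subsection{Equations of motion}
Let the symbol of $\Theta(u)$ satisfy \eqref{rec}. By \eqref{ex1}, conjugation by $\Theta_i(u)$ multiplies both $x_i$ and $x_{i+1}$ on the left by $f_u(x_{i+1}x_i^{-1})$:
\begin{equation}\label{Hirota}
x_j\ \longmapsto\ (u\,x_i+x_{i+1})(x_i+u\,x_{i+1})^{-1}\,x_j,\qquad j=i,\,i+1 .
\end{equation}
The other arcs are fixed. At $u=0$ this is the $q$-top. For general $u$ it has the form of the noncommutative Hirota equation of \cite{BoS}, a discrete non-abelian sine-Gordon equation.

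\subsection{Conservation laws}
Let $\CC$ be $Sp(2n)_k$, or $U(n)_k$ with $k$ odd, and take $\Theta(u)$ from theorem \ref{th-roots}. In these categories $\theta_Y\ne-\theta_X$ whenever $Y\subset V\otimes X$. Hence $\Theta(1)=1$.

Let $\mathcal A$ be the inductive limit of the skein algebras of the finite pieces of the chain, with sites indexed by $\mathbb Z$. Let $\sigma$ be its shift automorphism, $\sigma(\Theta_i)=\Theta_{i+1}$. Fix $\eta\neq0$ for which $\Theta(\eta)$ is finite and invertible. One light-cone step of the evolution is the automorphism
\[
U=\sigma\circ E,\qquad E=\Ad\prod_{i\ \mathrm{even}}\Theta_i(\eta).
\]
Put $z_i=1$ for even $i$ and $z_i=\eta$ for odd $i$. For a formal variable $s$ define
\[
\Pi_{j,l}(s)=\Theta_l(z_le^s)\,\Theta_{l-1}(z_{l-1}e^s)\cdots\Theta_j(z_je^s).
\]
Once \eqref{YBE} is known, the next statement follows by the standard argument, as in the abelian case \cite{FV3}.

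\begin{prop}\label{prop-cons}
The limit $Q(s)=\lim\,\Ad\Pi_{j,l}(s)\circ\sigma$, for $j\to-\infty$ and $l\to\infty$, exists as an automorphism of $\mathcal A[[s]]$. It satisfies
\[
Q(s)\,Q(s')=Q(s')\,Q(s),\qquad U\,Q(s)=Q(s)\,U .
\]
\end{prop}

\begin{proof}
Conjugate a local element by $\Pi_{j,l}(s)$. The factors with very negative index act first and commute with it. Since $\Theta_i(e^s)=1+O(s)$, the support can spread across an even bond only at the cost of a factor $s$. So every coefficient stabilizes. The same reasoning applies to the inverse.

Next, we have
\[
\Pi_{j,l}(s)\,\sigma(\Pi_{j,l}(s'))=\prod_{i=l}^{j}\Theta_i(z_ie^s)\,\Theta_{i+1}(z_ie^{s'}),
\]
with the index decreasing from left to right. Call this product $B(s,s')$. Repeated use of \eqref{YBE} gives
\[
\Theta_{l+1}(e^{s-s'})\,B(s,s')=B(s',s)\,\Theta_j(e^{s-s'}).
\]
The two boundary factors act trivially in the limit. This proves the first relation.

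Finally, \eqref{YBE} gives $\Theta_i(z_{i+1}/z_i)\,\Pi=\Pi'\,\Theta_{i+1}(z_{i+1}/z_i)$, where $\Pi'$ is obtained from $\Pi=\Pi_{j,l}(s)$ by exchanging $z_i$ and $z_{i+1}$. Apply this for all even $i$. We get $E\,Q(s)=Q'(s)\,E$, where $Q'$ is built from the sequence $z'_i=z_{i+1}$. Since $\sigma\,Q'(s)=Q(s)\,\sigma$, the second relation follows.
\end{proof}

\begin{example}
For $\eta=1$ we have $Q(0)=\sigma$. The Taylor coefficients of the logarithmic derivative of $Q(s)\sigma^{-1}$ are commuting derivations of $\mathcal A$. Each is the commutator with a sum of local densities. The first of these sums is
\[
H=\sum_i h_{\gamma_i},\qquad s_Y(h)-s_X(h)=\frac{\theta_X-\theta_Y}{\theta_X+\theta_Y}\quad\text{for } Y\subset V\otimes X .
\]
For $SU(2)_k=Sp(2)_k$ the density $\sqrt{-1}\,h$ takes, at spin $m/2$, the value
\[
\sum_{j=1}^{m}\tan\frac{\pi(2j+1)}{4(k+2)} .
\]
\end{example}

\begin{thebibliography}{HSZ}

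\bibitem[AF1]{AF1} A.~Alekseev, L.~Faddeev, \emph{$(T^*G)_t$: a toy model for conformal field theory}, Comm. Math. Phys. \textbf{141} (1991), 413--422.

\bibitem[AF2]{AF2} A.~Alekseev, L.~Faddeev, \emph{An involution and dynamics for the $q$-deformed quantum top}, arXiv:hep-th/9406196.

\bibitem[BK]{BK} B.~Bakalov, A.~Kirillov Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[BPA]{BPA} R.~Baxter, J.~Perk, H.~Au-Yang, \emph{New solutions of the star-triangle relations for the chiral Potts model}, Phys. Lett. A \textbf{128} (1988), 138--142.

\bibitem[BaS]{BaS} V.~Bazhanov, Yu.~Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. \textbf{59} (1990), 799--817.

\bibitem[BoS]{BoS} A.~Bobenko, Yu.~Suris, \emph{Integrable non-commutative equations on quad-graphs. The consistency approach}, arXiv:nlin/0206010.

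\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BP]{BP} D.~Bullock, J.~Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 923--931.

\bibitem[FV1]{FV1} L.~Faddeev, A.~Volkov, \emph{Abelian current algebra and the Virasoro algebra on the lattice}, Phys. Lett. B \textbf{315} (1993), 311--318.

\bibitem[FV2]{FV2} L.~Faddeev, A.~Volkov, \emph{Hirota equation as an example of an integrable symplectic map}, Lett. Math. Phys. \textbf{32} (1994), 125--135.

\bibitem[FV3]{FV3} L.~Faddeev, A.~Volkov, \emph{Algebraic quantization of integrable models in discrete space-time}, arXiv:hep-th/9710039.

\bibitem[Fa]{Fa} M.~Faitg, \emph{Holonomy and (stated) skein algebras in combinatorial quantization}, arXiv:2003.08992.

\bibitem[FZ]{FZ} V.~Fateev, A.~Zamolodchikov, \emph{Self-dual solutions of the star-triangle relations in $Z_N$-models}, Phys. Lett. A \textbf{92} (1982), 37--39.

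\bibitem[Fe]{Fe} P.~Fendley, \emph{Integrability and braided tensor categories}, arXiv:2008.02292.

\bibitem[GJS]{GJS} S.~Gunningham, D.~Jordan, P.~Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. \textbf{232} (2023), 301--363.

\bibitem[Hu]{Hu} M.~Hu, \emph{A proof of the pentagon relation for skeins}, arXiv:2401.10817.

\bibitem[HSZ]{HSZ} M.~Hu, G.~Schrader, E.~Zaslow, \emph{Skeins, clusters and wavefunctions}, preprint, 2023.

\bibitem[IP]{IP} A.~Isaev, P.~Pyatov, \emph{Spectral extension of the quantum group cotangent bundle}, Comm. Math. Phys. \textbf{288} (2009), 1137--1179.

\bibitem[Ji]{Ji} M.~Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[Jo]{Jo} V.~Jones, \emph{Baxterization}, Int. J. Mod. Phys. B \textbf{4} (1990), 701--713.

\bibitem[KO]{KO} A.~Kirillov Jr., V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

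\bibitem[MPS]{MPS} H.~Morton, A.~Pokorny, P.~Samuelson, \emph{The Kauffman skein algebra of the torus}, arXiv:1909.11208.

\bibitem[Mu]{Mu} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem[Ra]{Ra} E.~Rains, \emph{Multivariate quadratic transformations and the interpolation kernel}, arXiv:1408.0305.

\bibitem[SS]{SS} M.~Scharitzer, V.~Shende, \emph{Skein valued cluster transformation in enumerative geometry of Legendrian mutation}, arXiv:2312.10625.

\bibitem[SV]{SV} Yu.~Suris, A.~Veselov, \emph{Lax matrices for Yang--Baxter maps}, J. Nonlinear Math. Phys. \textbf{10}, suppl.~2 (2003), 223--230.

\bibitem[Tu]{Tu} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[Wa]{Wa} K.~Walker, \emph{TQFTs}, lecture notes, 2006.

\bibitem[We]{We} H.~Wenzl, \emph{On centralizer algebras for spin representations}, Comm. Math. Phys. \textbf{314} (2012), 243--263.

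\bibitem[ZGB]{ZGB} R.~Zhang, M.~Gould, A.~Bracken, \emph{From representations of the braid group to solutions of the Yang--Baxter equation}, Nucl. Phys. B \textbf{354} (1991), 625--652.

\end{thebibliography}

\end{document}
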